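\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Db}{\mathbb D}
\newcommand{\Gb}{\mathbb G}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\ind}{\mathbb I}
\newcommand{\law}{\mathcal L}
\newcommand{\weak}{\rightsquigarrow}
\newcommand{\bl}{d_{\mathrm{BL}}}
\newcommand{\mix}{\alpha_{\mathrm{mix}}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}

\title{Automatic inference for tail copulas at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The usual confidence bands and tests for tail copulas require the number $k$ of extreme
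observations to be small in relation to an unknown second-order term. We determine when this
requirement can be removed. If the second-order parameter is negative, we construct an estimator
and a normalization, both free of tuning parameters, such that the error converges at the optimal
rate to the centered Gaussian limit of the undersmoothed empirical tail copula process. There is
no logarithmic loss and no third-order condition, and the convergence is uniform over compact
classes. The construction uses only the limit theorem for the empirical tail copula. It therefore
applies to any extreme-value statistic that has a Gaussian limit with a non-zero bias term, for
independent or strongly mixing data. We obtain confidence bands and two-sample tests of
asymptotically exact level, and simultaneous intervals for exponentially many parameters.

Conversely, the rate cannot be improved, even in the pointwise sense. If the second-order
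parameter is zero, then there is no valid shrinking confidence band, and every consistent test for
equality of two tail copulas has asymptotic size one. If the second-order condition is weakened to
an upper bound on the bias, then no valid band adapts to the true order of the bias.
\end{abstract}

\section{Introduction}

Let $F$ be a distribution function on $\R^d$, $d\ge2$, with continuous marginals and copula $C$.
The joint occurrence of very small values is described by the (lower) tail copula
\begin{equation}\label{tc}
\Lambda(\bx)=\lim_{t\to\infty}\Lambda^{(t)}(\bx),\qquad
\Lambda^{(t)}(\bx)=tC(x_1/t\wedge1,\dots,x_d/t\wedge1),
\end{equation}
which we assume to exist for $\bx\in[0,\infty]^d\setminus\{(\infty,\dots,\infty)\}$. Upper tails
are covered by a change of sign. From a sample of size $n$ one estimates $\Lambda^{(n/k)}$ for some
$k$, and the resulting bias is commonly described by the second-order condition
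\begin{equation}\label{so}
\frac{\Lambda^{(t)}(\bx)-\Lambda(\bx)}{A(t)}\longrightarrow g(\bx)
\qquad\text{locally uniformly on }[0,\infty)^d .
\end{equation}
Here $g\not\equiv0$, and $A$ is positive, measurable and tends to $0$. It follows that $A$ is
regularly varying with some index $\rho=-\beta\le0$, the second-order parameter, and that $g$ is
continuous and homogeneous of order $1+\beta$ (see, e.g., Foug\`eres \textit{et al.}~\cite{fhm},
Remark~3). Bias and standard deviation are balanced at
\begin{equation}\label{oracle}
k_n^*=\max\{k\le n:\sqrt k\,A(n/k)\le1\}.
\end{equation}
For $A(t)=t^{-\beta}$ the oracle rate $(k_n^*)^{-1/2}$ is the optimal rate
$n^{-\beta/(2\beta+1)}$ of Drees and Huang \cite{dh}.

Weak convergence of empirical tail dependence functions goes back to Huang \cite{huang} and was
developed by Schmidt and Stadtm\"uller \cite{ss}, Einmahl \textit{et al.}~\cite{eks} and B\"ucher
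\textit{et al.}~\cite{bsv}. B\"ucher and Dette \cite{bd} derived confidence intervals and tests
from two multiplier bootstraps, and B\"ucher \textit{et al.}~\cite{bcev} extended multiplier
methods to high dimensions. These procedures take a deterministic $k$ for which the bias is
negligible, that is, $\sqrt kA(n/k)\to0$. The statistician does not know $A$, and a wrong guess is
costly. In Table~4 of \cite{bd}, with $n=1000$, a nominal $95\%$ interval has coverage $0.955$ for
$k=50$ and $0.044$ for $k=200$. Foug\`eres \textit{et al.}~\cite{fhm} removed the leading bias
under a third-order condition. Their range of admissible $k$ again depends on unknown functions.

Data-driven thresholds have been studied mainly for the univariate tail index (see Belzile and
Davison \cite{belz} for a survey). Hall and Welsh \cite{hw}, Drees and Kaufmann \cite{dk},
Danielsson \textit{et al.}~\cite{dan} and Guillou and Hall \cite{gh} aim at the $k$ of smallest
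mean squared error. Peng \cite{peng} considered this problem for tail dependence, and Ferreira and
de~Vries \cite{fv} derived univariate confidence intervals. These rules are tied to particular
estimators, and their optimality is typically shown for $A(t)\sim ct^{\rho}$. The Lepski-type rules
of Carpentier and Kim \cite{ck15}, Boucheron and Thomas \cite{bt} and Lederer
\textit{et al.}~\cite{lst} need only an upper bound on the bias. They lose a power of $\log\log n$
and do not give a limit distribution. The uniform intervals of Carpentier and Kim \cite{ck14} are
optimal up to a logarithmic factor, and those of Sasaki and Wang \cite{sw} take a bound on the bias
as an input. Zhou \cite{zhou} allows a power bias with an unknown exponent from a known range, for
a given $k$. Outside extreme value theory, Bibaut and van der Laan \cite{bv} selected the smoothing
level for a class of functionals by sample splitting. We know of no earlier result, for tail
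copulas or for a general statistic, that combines a data-driven $k$, the oracle rate and
asymptotically exact coverage.

Our first aim is to give such a result under \eqref{so} with an unknown $\rho<0$. We construct
statistics $\check\Lambda_n$ and $\kappa_n$ such that
\begin{equation}\label{goal}
\sqrt{\kappa_n}\,(\check\Lambda_n-\Lambda)\weak\Gb,\qquad \log(\kappa_n/k_n^*)=O_\Prob(1),
\end{equation}
where $\Gb$ is the centered limit obtained under undersmoothing. This is a special case of a
general theorem. Suppose that a statistic $T_{n,k}$ satisfies
\begin{equation}\label{textbook}
\sqrt k\,(T_{n,k}-\theta)\weak Z+\lambda b\qquad\text{whenever }k\to\infty,\
\sqrt k\,A(n/k)\to\lambda\in[0,\infty),
\end{equation}
with a non-zero centered Gaussian $Z$, with $b\ne0$ and with $A$ regularly varying of negative
index. This is the standard form of a limit theorem in extreme value statistics. We show that
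\eqref{textbook} alone implies the analog of \eqref{goal}, for one and the same algorithm. The
algorithm evaluates $T$ on subsamples and has no other input.

Our second aim is to show where such inference ends. The rate in \eqref{goal} cannot be improved,
the case $\rho=0$ cannot be included, and \eqref{so} cannot be replaced by the bound
$\Lambda^{(t)}-\Lambda=O(A(t))$ used in \cite{bd}. These lower bounds are stronger than minimax
statements in one respect: each procedure fails at a single copula that does not change with $n$.

Section~\ref{sec:etc} states \eqref{textbook} for the empirical tail copula.
Section~\ref{sec:main} contains the construction, the main theorem and the lower bounds.
Section~\ref{sec:app} treats confidence bands, the comparison of two tail copulas and simultaneous
inference in high dimensions. The proofs are collected in the Appendix.

\section{Empirical tail copulas}\label{sec:etc}

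Let $\mathbf X_1,\dots,\mathbf X_m$ be independent with distribution function $F$, and let $R_{ip}$
be the rank of $X_{ip}$ in the $p$th coordinate. For $1\le k\le m$ put
\begin{equation}\label{est}
\hat\Lambda_{m,k}(\bx)=\frac1k\sum_{i=1}^m\prod_{p=1}^d\{(kx_p-R_{ip}+1)_+\wedge1\},
\qquad\bx\in[0,1]^d .
\end{equation}
This continuous function differs by at most $d/k$ from the usual estimator
$k^{-1}\sum_i\ind\{R_{ip}\le kx_p\text{ for all }p\}$.

Let $W$ be a centered Gaussian field with covariance $\Lambda(\bx\wedge\by)$. Write $W_p(x)$ for its
value at the point with $p$th coordinate $x$ and all other coordinates infinite. Define
\begin{equation}\label{G}
\Gb(\bx)=W(\bx)-\sum_{p=1}^d\partial_p\Lambda(\bx)W_p(x_p),\qquad\bx\in[0,1]^d,
\end{equation}
where the gradient is set to zero outside $(0,\infty)^d$ and on the null set where it does not
exist. We call $\Lambda$ \emph{smooth} if it is continuously differentiable on $(0,\infty)^d$, and
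\emph{non-trivial} if on that set it is neither $0$ nor $\min_px_p$.

For uniform statements we need a family of rate functions $A$, with indices $-\beta$, to be
\emph{uniformly regularly varying}. By this we mean that, uniformly over the family,
\begin{equation}\label{urv}
\sup_{1\le s\le2}\Big|\frac{A(st)}{A(t)}-s^{-\beta}\Big|\to0\quad(t\to\infty),
\qquad\text{and $\log A$ is bounded on each interval $[1,t]$.}
\end{equation}
A single regularly varying function has this property after a change on a bounded interval. A class
of copulas with smooth tail copulas satisfying \eqref{so} is called \emph{compact} if the following
conditions hold.
\begin{enumerate}
\item[(i)] The convergence in \eqref{tc}, at each $\bx$, and in \eqref{so}, on $[0,2]^d$, is
uniform over the class, and \eqref{urv} holds.
\item[(ii)] Every sequence in the class has a subsequence along which $\beta$ has a limit in
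$(0,\infty)$, $g$ has a non-zero uniform limit on $[0,2]^d$, and $\Lambda$ converges pointwise to a
smooth non-trivial tail copula, with gradients converging locally uniformly on $(0,\infty)^d$.
\end{enumerate}
For example, the bivariate Clayton copula with parameter $\vartheta$ has $A(t)=t^{-\vartheta}$ and
$g=\Lambda^{1+\vartheta}/\vartheta$, and any compact set of parameters gives a compact class. Even
in this model the order of $k_n^*$ depends on the quantity to be estimated.

\begin{proposition}\label{prop:clt}
Let $\Lambda$ be non-trivial and let \eqref{so} hold. Then $\Gb$ is not almost surely zero. If
$k\to\infty$, $m/k\to\infty$ and $\sqrt kA(m/k)\to\lambda\in[0,\infty)$, then
\[
\sqrt k\,(\hat\Lambda_{m,k}-\Lambda)\weak\Gb+\lambda g
\]
in $L^2([0,1]^d)$, and in $\mathcal C([0,1]^d)$ if $\Lambda$ is smooth. The latter convergence also
holds if the copula varies along a convergent sequence as in \textup{(ii)} from a compact class. In
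that case $\Gb$ and $g$ belong to the limit, and the fields \eqref{G} of the sequence converge
weakly to $\Gb$.
\end{proposition}

For a fixed copula this is essentially known (see \cite{eks,bd,bsv,fhm}). We include a short proof
because we need the uniform version.

\section{Inference with a data-driven threshold}\label{sec:main}

\subsection{Construction}

Let $X_1,X_2,\dots$ be a strictly stationary sequence whose law $P$ belongs to a class $\mathcal P$,
which may consist of a single element. Let $(\Db,\|\cdot\|)$ be a separable Banach space, and let
$\bl$ be the bounded Lipschitz metric for laws on $\Db$. Denote by $\mathcal G$ the set of centered
Gaussian laws on $\Db$ other than the point mass at $0$, equipped with $\bl$. For $k\le m$, let
$T_{m,k}$ be a measurable $\Db$-valued function of $m$ consecutive observations, and put
$T_{m,k}=0$ for $k>m$.

We assume that to each $P$ there belong $\theta_P$, $A_P$, $\beta_P$, $b_P$ and $Z_P$ with the
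following properties.
\begin{enumerate}
\item[(E1)] The triples $(\beta_P,b_P,\law(Z_P))$ lie in a compact subset of
$(0,\infty)\times(\Db\setminus\{0\})\times\mathcal G$.
\item[(E2)] The functions $A_P$ satisfy \eqref{urv} with $\beta=\beta_P$.
\item[(E3)] Along every sequence of triples $(P,m,k)$ with $m\ge k\to\infty$ and with
$\lambda=\sqrt kA_P(m/k)$ bounded,
\[
\bl\big(\law(\sqrt k\,(T_{m,k}-\theta_P)),\ \law(Z_P+\lambda b_P)\big)\to0 .
\]
\item[(E4)] $\sum_j\mix(2^j)<\infty$, where $\mix(m)$ is the supremum over $\mathcal P$ of the
strong mixing coefficients at lag $m$.
\end{enumerate}
For a single law, (E1)--(E3) amount to \eqref{textbook}, and (E4) is void for independent data.
None of these objects, nor the compact set in (E1), is used by the procedure. The oracle $k_n^*$ is
defined by \eqref{oracle} with $A=A_P$.

Put $J=\lfloor\log_2n\rfloor-3$, $j_0=\lceil J/2\rceil$ and $i_0=\lceil\sqrt J\,\rceil$. For
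$j_0\le j<J$, cut the first $2^{J+2}\le n/2$ observations into consecutive blocks of length $2^j$,
discard every second block, and collect the others into $N_j=2^{J-j-1}$ consecutive groups of four.
Let $T^{h,s}_{j,i}$ be the statistic $T_{2^j,2^i}$ computed from block $s$ of group $h$. The
quantity
\begin{equation}\label{vote}
V(j,i)=\frac1{N_j}\sum_{h=1}^{N_j}
\ind\big\{\|T^{h,1}_{j,i}-T^{h,2}_{j,i+1}\|>\|T^{h,3}_{j,i}-T^{h,4}_{j,i}\|\big\}
\end{equation}
is the proportion of groups in which two estimates with different thresholds are further apart than
two estimates with the same threshold. It tends to be large if the bias dominates. Starting from
$I_{j_0}=i_0$, define
\begin{equation}\label{walk}
I_{j+1}=\begin{cases}I_j&\text{if }V(j,I_j)>3/4,\\ I_j+2&\text{otherwise,}\end{cases}
\qquad j_0\le j<J .
\end{equation}
Thus, whenever the block length is doubled, the number of extremes is either kept or multiplied by
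four. The oracle grows by a factor strictly between these two. With $I=I_J\wedge(J-1)$, set
\[
\hat k=2^I,\qquad\hat\beta=\frac{I}{2(J-I)},\qquad\hat q=2^{\hat\beta}.
\]

From the second half of the sample take two blocks of length $m=\lfloor n/5\rfloor$, each preceded
by a gap of length $\lfloor n/20\rfloor$. Compute $T'=T_{m,\hat k}$ from the first and
$T''=T_{m,2\hat k}$ from the second. The estimator and its normalization are
\begin{equation}\label{final}
\check\theta_n=\frac{\hat q\,T'-T''}{\hat q-1},\qquad
\kappa_n=\hat k\,\frac{(\hat q-1)^2}{\hat q^2+1/2}.
\end{equation}
Finally, let $\hat Q_n$ be the empirical law of
$2^{(i_0-1)/2}(T^{h,3}_{j_0,i_0}-T^{h,4}_{j_0,i_0})$, $h=1,\dots,N_{j_0}$.

The recursion \eqref{walk} is an up-and-down scheme in the spirit of Dixon and Mood \cite{dm}, run
across sample sizes. The use of smaller samples to choose $k$ goes back to Hall \cite{hall}, and
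reading $\rho$ off $\log\hat k$ is an idea of Danielsson \textit{et al.}~\cite{dan}. Formula
\eqref{final} is a Richardson extrapolation, related to those in \cite{fhm}, and $\hat Q_n$ is a
subsampling estimator in the sense of Politis and Romano \cite{pr}.

\subsection{Asymptotic theory}

The following theorem is our main result.

\begin{theorem}\label{theo:main}
If \textup{(E1)--(E4)} hold, then, as $n\to\infty$ and uniformly in $P\in\mathcal P$,
\begin{enumerate}
\item[(a)] $\log(\kappa_n/k_n^*)=O_\Prob(1)$ and $\hat\beta-\beta_P=o_\Prob(1)$;
\item[(b)] $\bl\big(\law(\sqrt{\kappa_n}(\check\theta_n-\theta_P)\mid\hat k),\law(Z_P)\big)
=o_\Prob(1)$;
\item[(c)] $\bl(\hat Q_n,\law(Z_P))=o_\Prob(1)$.
\end{enumerate}
In particular, $\sqrt{\kappa_n}(\check\theta_n-\theta_P)\weak Z_P$ for every $P\in\mathcal P$.
\end{theorem}

Three features of the construction explain the result. First, the decision at stage $j$ rests on
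$2^{J-j-1}$ groups. The error probabilities are therefore summable over the stages, and no factor
$\log\log n$ arises. Second, the recursion approaches the oracle from below and then stays close to
it. Nothing has to be known about $T_{m,k}$ when $\sqrt kA(m/k)\to\infty$, and $A$ is never
extrapolated over an unbounded range. Third, the standardized bias at $\hat k$ is bounded in
probability. Consistency of $\hat\beta$ is then enough to cancel it, so no third-order condition is
needed.

Proposition~\ref{prop:clt} verifies (E1)--(E3) for $T_{m,k}=\hat\Lambda_{m,k}$. Writing
$\check\Lambda_n$ for the estimator \eqref{final}, we obtain the next result at once.

\begin{theorem}\label{theo:tc}
Let the observations be independent, with a non-trivial tail copula that satisfies \eqref{so} with
$\rho<0$. Then \eqref{goal} holds for $\Db=L^2([0,1]^d)$, and $\hat Q_n$ is consistent for
$\law(\Gb)$. If $\Lambda$ is smooth, the same is true for $\Db=\mathcal C([0,1]^d)$, and the
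conclusions of Theorem~\ref{theo:main} hold uniformly over every compact class of copulas.
\end{theorem}

\begin{remark}
Theorem~\ref{theo:main} applies in the same way to other published limit theorems. For the Hill
estimator of $\gamma>0$, Theorem~3.2.5 in de~Haan and Ferreira \cite{hf} is \eqref{textbook} with
$Z\sim N(0,\gamma^2)$ and $b=\pm1/(1-\rho)$. Limit theorems for time series often exclude very
small $k$. The proof uses (E3) only for $\log_2k\ge\sqrt{\log_2m}-1$, so values of $k$ that are
bounded by a power of $\log m$ may be left out.
\end{remark}

\begin{remark}\label{rem:const}
Let $M$ be a fixed positive integer. If $\hat k$ is replaced by $M\hat k$ in $T'$, $T''$ and
$\kappa_n$, with $\hat q$ unchanged, then Theorem~\ref{theo:main} and its proof remain valid. The
asymptotic error can thus be reduced by any fixed factor, and there is no optimal constant. The
block sizes above were chosen to keep the proofs short. As written, the procedure needs large
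samples, and we make no claim about its performance for moderate $n$.
\end{remark}

\subsection{Lower bounds}

A confidence band for $\Lambda$ yields an interval for the tail dependence coefficient
$\chi=\Lambda(1,\dots,1)$, so we state the lower bounds for $\chi$. The observations are
independent, and the marginals may be known. Among the copulas with a smooth non-trivial tail
copula, let
\begin{itemize}
\item $\mathcal S_\beta$, $\beta\ge0$, consist of those satisfying \eqref{so} with $\rho=-\beta$;
\item $\mathcal H_\beta$, $\beta>0$, consist of those satisfying \eqref{so} with $A(t)=t^{-\beta}$;
\item $\mathcal O_\beta$, $\beta>0$, consist of those with
$\Lambda^{(t)}-\Lambda=O(t^{-\beta})$ locally uniformly.
\end{itemize}
Fix $\alpha\in(0,1/2)$. A sequence of intervals $B_n$ is called \emph{valid} on a class if
$\liminf_n\Prob(\chi\in B_n)\ge1-\alpha$ for each fixed copula in the class. No uniformity is
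required.

\begin{theorem}\label{theo:lower}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] No sequence of intervals is valid on $\mathcal S_0$ and has length $o_\Prob(1)$ at every
copula in $\mathcal S_0$. Moreover, consider a test for equality of the tail copulas of two
independent samples of size $n$. If it is consistent against every fixed alternative in
$\mathcal S_0\times\mathcal S_0$, then its rejection probability has upper limit $1$ at some pair in
$\mathcal S_0\times\mathcal S_0$ with equal tail copulas.
\item[(b)] Let $\beta>0$. No estimator of $\chi$ has error $o_\Prob(n^{-\beta/(2\beta+1)})$ at every
copula in $\mathcal H_\beta$. No sequence of intervals is valid on $\mathcal H_\beta$ and has length
$o_\Prob(n^{-\beta/(2\beta+1)})$ at every copula in $\mathcal H_\beta$.
\item[(c)] Let $0<\beta_0<\beta$. No sequence of intervals is valid on $\mathcal O_{\beta_0}$ and has
length $o_\Prob(n^{-\beta_0/(2\beta_0+1)})$ at every copula in $\mathcal H_\beta$.
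\end{enumerate}
\end{theorem}

Together with Theorem~\ref{theo:band} below, part (a) gives a dichotomy. For any set
$\mathcal B\subset[0,\infty)$, valid shrinking confidence bands exist on
$\bigcup_{\beta\in\mathcal B}\mathcal S_\beta$ if and only if $0\notin\mathcal B$. When they exist,
one band has exact asymptotic coverage and oracle width throughout. By part (b), the gain in
Remark~\ref{rem:const} cannot be turned into a better rate, even if $A$ is known. By part (c), an
upper bound on the bias, which is sufficient for the limit theory at a given $k$, is not sufficient
for adaptation.

Minimax counterparts of (b) and (c) are due to Drees and Huang \cite{dh} and, in other models, to
Low \cite{low} and Carpentier and Kim \cite{ck14}. We reach a single copula by superposing
perturbations at widely separated scales, a device familiar from individual lower bounds in
regression (see Antos \textit{et al.}~\cite{agk}). The condition $g\not\equiv0$ plays the role of
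the self-similarity condition of Gin\'e and Nickl \cite{gn}.

\section{Statistical applications}\label{sec:app}

Throughout this section (E1)--(E4) are in force. For tail copulas, read $\Lambda$ for $\theta_P$ and
$\Gb$ for $Z_P$.

\subsection{Confidence bands}

Let $\alpha\in(0,1)$ and let $\hat c$ be the $(1-\alpha)$-quantile of the norm under $\hat Q_n$.

\begin{theorem}\label{theo:band}
Uniformly in $P\in\mathcal P$,
\[
\Prob\big(\|\check\theta_n-\theta_P\|\le\hat c/\sqrt{\kappa_n}\big)\to1-\alpha
\qquad\text{and}\qquad\hat c/\sqrt{\kappa_n}=O_\Prob\big((k_n^*)^{-1/2}\big).
\]
\end{theorem}

For a smooth tail copula and the supremum norm, this is a uniform confidence band. The proof uses
only the consistency of $\hat Q_n$. For a fixed bivariate copula satisfying the assumptions of
Theorems~3.3 and~3.4 in \cite{bd}, either multiplier bootstrap of that paper may therefore be used
instead. It can be run with $k=2^{i_0}$, which undersmooths for every $\rho<0$. By the delta method,
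Hadamard differentiable functionals of $\check\Lambda_n$, such as regular minimum distance
estimators, also have their usual centered limits at the rate $\sqrt{\kappa_n}$.

\subsection{Comparing two tail copulas}

Consider two independent samples of sizes $n_1,n_2$ with laws $P_1,P_2\in\mathcal P$, and the
hypothesis $H_0:\theta_{P_1}=\theta_{P_2}$. The two laws may have different second-order parameters.
Apply the construction to each sample, and put $w=\kappa_1/(\kappa_1+\kappa_2)$. We reject $H_0$ if
\begin{equation}\label{test}
\Big(\frac{\kappa_1\kappa_2}{\kappa_1+\kappa_2}\Big)^{1/2}
\|\check\theta_1-\check\theta_2\|>\hat c(w),
\end{equation}
where $\hat c(w)$ is the $(1-\alpha)$-quantile of $\|\sqrt{1-w}\,z_1-\sqrt w\,z_2\|$ under
$\hat Q_1\otimes\hat Q_2$.

\begin{theorem}\label{theo:test}
Let $n_1\wedge n_2\to\infty$. The rejection probability of \eqref{test} tends to $\alpha$, uniformly
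over $H_0$. It tends to $1$ along all sequences with
$\|\theta_{P_1}-\theta_{P_2}\|^2\,\{k^*_{n_1}(P_1)\wedge k^*_{n_2}(P_2)\}\to\infty$.
\end{theorem}

With $\Db=L^2([0,1]^d)$ this is a Cram\'er--von Mises test of the type studied in Section~4.1 of
\cite{bd}. For fixed copulas it needs no smoothness, so max-linear tail copulas are included.

\subsection{Simultaneous intervals in high dimensions}

Let $\Db=\R$, and let $\mathcal P$ consist of laws of independent sequences. Suppose that we observe
$p$ samples of size $n$ with laws $P_1,\dots,P_p\in\mathcal P$, with arbitrary dependence between
the samples. The main example is the estimation of $\chi$ for all pairs of coordinates of a
high-dimensional vector. It is covered if the bivariate copulas lie in a compact class on which
$|g(1,1)|$ and the variance of $\Gb(1,1)$ are bounded away from zero.

Split each sample into $N=\lceil32\log(3p/\alpha)\rceil$ parts of size $n'=\lfloor n/N\rfloor$ and
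compute \eqref{final} on each part. For sample $l$, let $B_l$ be the interval between the
$\lceil N/4\rceil$th smallest and the $\lceil N/4\rceil$th largest of the $N$ estimates. This use of
approximate median unbiasedness follows Kuchibhotla \textit{et al.}~\cite{hulc}.

\begin{theorem}\label{theo:high}
There are constants $M$ and $n_0$, depending only on $\mathcal P$ and $T$, such that for $n'\ge n_0$
\[
\Prob\big(\theta_{P_l}\in B_l\text{ and }|B_l|\le2M\{k^*_{n'}(P_l)\}^{-1/2}
\text{ for all }l\le p\big)\ge1-\alpha .
\]
\end{theorem}

The result applies whenever $\log p=o(n)$. Each parameter receives its own threshold. If
$A_{P_l}(t)=t^{-\beta_l}$, the $l$th interval has length
$O((\log(2p)/n)^{\beta_l/(2\beta_l+1)})$, whatever the other exponents are.

\appendix

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:clt}}

We begin with a deterministic lemma. For functions $\gamma_1,\dots,\gamma_d$ on $[0,1]$, write
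$\gamma(\bx)=(\gamma_p(x_p))_{p\le d}$.

\begin{lemma}\label{lem:diff}
Let $\gamma_{\ell p}\to\gamma_p$ uniformly, where $\gamma_p$ is continuous and $\gamma_p(0)=0$. Let
$\varepsilon_\ell\downarrow0$, and suppose that $\bx+\varepsilon_\ell\gamma_\ell(\bx)\ge0$. If
$\Lambda_\ell,\Lambda$ are smooth tail copulas and $\nabla\Lambda_\ell\to\nabla\Lambda$ locally
uniformly on $(0,\infty)^d$, then both
\[
\varepsilon_\ell^{-1}\{\Lambda_\ell(\bx+\varepsilon_\ell\gamma_\ell(\bx))-\Lambda_\ell(\bx)\}
\qquad\text{and}\qquad\nabla\Lambda_\ell(\bx)\cdot\gamma_\ell(\bx)
\]
converge uniformly on $[0,1]^d$ to the continuous function $\nabla\Lambda\cdot\gamma$. If
$\Lambda_\ell=\Lambda$ is an arbitrary tail copula, the first convergence holds in $L^2$.
\end{lemma}

\begin{proof}
On $[\delta,1]^d$ the first assertion follows from the mean value theorem. Monotonicity, the
Lipschitz property and Euler's identity give
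\[
0\le\partial_p\Lambda_\ell(\by)\le1\wedge\frac{\Lambda_\ell(\by)}{y_p}
\le1\wedge\frac{\min_sy_s}{y_p},\qquad\by\in(0,\infty)^d .
\]
Let $\min_sx_s<\delta$. The open segment from $\bx$ to $\bx+\varepsilon_\ell\gamma_\ell(\bx)$ lies
either in $(0,\infty)^d$ or in a face on which $\Lambda_\ell$ vanishes. Coordinate $p$ contributes
at most $\sup_{x\le\sqrt\delta}|\gamma_p(x)|+o(1)$ if $x_p\le\sqrt\delta$, and at most
$\sqrt\delta\,\|\gamma_p\|_\infty+o(1)$ otherwise. These bounds apply to both expressions and to
their limit, and they are small for small $\delta$. The last assertion follows from Rademacher's
theorem and dominated convergence.
\end{proof}

Put $t=m/k$ and $U_{ip}=F_p(X_{ip})$. Let $K$ be the union of $[0,2]^d$ and the $d$ segments on which
one coordinate is in $[0,2]$ and the others are infinite. The process
\[
w(\bx)=\sqrt k\,\Big\{\frac1k\sum_{i=1}^m\ind\{\mathbf U_i\le\bx/t\}-\Lambda^{(t)}(\bx)\Big\},
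\qquad\bx\in K,
\]
is the empirical process indexed by the functions $\sqrt t\,\ind\{\bu\le\bx/t\}$. They form a
separable VC class of fixed index. Its envelope has second moment at most $2d$ and is bounded by
$\sqrt t=o(\sqrt m)$. On each piece of $K$, squared $L^2$ distances are at most $\|\bx-\by\|_1$, and
the covariances converge to $\Lambda(\bx\wedge\by)$. All of this remains true along a convergent
sequence from a compact class. By Theorem~2.11.1 in van der Vaart and Wellner \cite{vw}, $w\weak W$
in $\ell^\infty(K)$, and $W$ is continuous.

Let $\hat x_p$ be $t$ times the $\lceil kx_p\rceil$th smallest of $U_{1p},\dots,U_{mp}$, with
$\hat x_p=0$ for $x_p=0$. By Vervaat's lemma (Lemma~A.0.2 in \cite{hf}),
$\sqrt k(\hat x_p-x_p)\weak-W_p(x_p)$ in $\ell^\infty([0,1])$, jointly with $w$. Uniformly on
$[0,1]^d$,
\[
\sqrt k(\hat\Lambda_{m,k}-\Lambda)(\bx)=w(\hat\bx)+\sqrt k(\Lambda^{(t)}-\Lambda)(\hat\bx)
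+\sqrt k\{\Lambda(\hat\bx)-\Lambda(\bx)\}+O(k^{-1/2}).
\]
The first term converges to $W$ and the second, by \eqref{so}, to $\lambda g$. Lemma~\ref{lem:diff}
and the extended continuous mapping theorem deal with the third term and give the limit
$\Gb+\lambda g$. Along a convergent sequence of copulas, the Gaussian fields $W$ are tight by the
above bound on $L^2$ distances, and their covariances converge. By Lemma~\ref{lem:diff} the fields
\eqref{G} converge as well.

Finally, a non-trivial $\Lambda$ satisfies $0<\Lambda(\bx)<\min_px_p$ on a non-empty open subset of
$(0,1)^d$. At a point $\bx$ of this set, put $c_p=\partial_p\Lambda(\bx)\ge0$. Then
\begin{align*}
\Exp\,\Gb(\bx)^2&=\lim_{t\to\infty}t\,\Exp\Big(\ind\{\mathbf U_1\le\bx/t\}
-\sum_pc_p\ind\{U_{1p}\le x_p/t\}\Big)^2\\
&\ge\Big(1-\sum_pc_p\Big)^2\Lambda(\bx)+\sum_pc_p^2\{x_p-\Lambda(\bx)\}>0 .
\end{align*}
Hence $\Gb$ is not almost surely zero in either space.\qed

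\subsection{Proof of Theorem \ref{theo:main}}

Constants and limits in this proof are uniform in $P$, and we omit the index $P$. By (E1), uniform
convergence may be checked along sequences of laws for which $(\beta,b,\law(Z))$ converges. We write
$q=2^\beta$.

\medskip\noindent\textit{Step 1: The logarithmic scale.}
For real $r\ge0$ and $0\le i\le j$ define
\[
a(r)=-\log_2A(2^r),\qquad y(j,i)=i/2-a(j-i).
\]
Then $2^{y(j,i)}=\sqrt kA(m/k)$ for $m=2^j$ and $k=2^i$. By (E2), $a$ is locally bounded and
$a(r+u)-a(r)-\beta u\to0$ as $r\to\infty$, uniformly in $u\in[0,1]$. Hence there is a constant $c$
such that
\begin{equation}\label{a}
a(r)/r-\beta\to0,\qquad-c\le a(r')-a(r)\le c(1+r'-r)\quad(r'\ge r\ge0).
\end{equation}
In particular,
\begin{equation}\label{mono}
y(j,i')-y(j,i)\ge(i'-i)/2-c\qquad(i\le i'\le j).
\end{equation}
Let $B=1+2\sup_P\beta_P$. If $j-i$ is large enough, the two possible moves in \eqref{walk} satisfy
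\begin{equation}\label{steps}
1\le y(j+1,i+2)-y(j,i)\le B,\qquad-B\le y(j+1,i)-y(j,i)\le0 .
\end{equation}
Because $i_0\to\infty$ and $a$ is locally bounded, we also have, for each fixed $M$,
\begin{equation}\label{far}
\inf\{j-i:\ i_0\le i\le j,\ y(j,i)\le M\}\to\infty\qquad(n\to\infty).
\end{equation}

\medskip\noindent\textit{Step 2: The expected value of $V(j,i)$.}
By stationarity, $\pi(j,i)=\Exp V(j,i)$ does not depend on $n$. We claim that there are $L>0$ and
$i_1$ such that, for $i_1\le i<j$,
\begin{equation}\label{pi}
\pi(j,i)\le\tfrac58\quad\text{if }y(j,i)\le-L,\qquad
\pi(j,i)\ge\tfrac78\quad\text{if }L\le y(j,i)\le L+B .
\end{equation}
Consider a sequence with $i\to\infty$, with $2^{y(j,i)}\to\lambda\in[0,\infty)$ and with convergent
$(\beta,b,\law(Z))$. Then $j-i\to\infty$. Center the four statistics in \eqref{vote} at $\theta$ and
multiply them by $2^{i/2}$. By (E2), (E3) and Lemma~\ref{lem:mix} they converge jointly to
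\[
Z_1+\lambda b,\qquad Z_2/\sqrt2+q\lambda b,\qquad Z_3+\lambda b,\qquad Z_4+\lambda b,
\]
where $Z_1,\dots,Z_4$ are independent copies of $Z$. The portmanteau theorem gives
\begin{equation}\label{port}
\Prob(D_\lambda>0)\le\liminf\pi(j,i)\le\limsup\pi(j,i)\le\Prob(D_\lambda\ge0),
\end{equation}
where $D_\lambda=\|\sqrt{3/2}\,Z_1-(q-1)\lambda b\|-\sqrt2\,\|Z_2\|$.

Since $Z_2\ne0$ almost surely, $\Prob(D_0\ge0)\le\Prob(\|Z_1\|>\|Z_2\|)\le1/2$. If the first part of
\eqref{pi} failed for all $L$ and $i_1$, we would obtain a sequence with $\lambda=0$ that contradicts
\eqref{port}. On the compact set in (E1), the laws of $\|Z\|$ are tight and $(q-1)\|b\|$ is bounded
away from zero. We may therefore enlarge $L$ so that $\Prob(D_\lambda>0)\ge15/16$ for all
$\lambda\ge2^L$ and all triples in that set. If the second part of \eqref{pi} then failed for all
$i_1$, we would obtain a sequence with $\lambda\in[2^L,2^{L+B}]$ that contradicts \eqref{port}. This
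proves the claim.

Different groups are separated by at least $2^j$ observations. Chebyshev's inequality and
Lemma~\ref{lem:mix} yield
\begin{equation}\label{cheb}
\Prob\big(|V(j,i)-\pi(j,i)|\ge\tfrac18\big)\le64\{2^{j-J-1}+4\mix(2^j)\}.
\end{equation}

\medskip\noindent\textit{Step 3: The recursion follows the oracle.}
We show that
\begin{equation}\label{tight}
y(J,I)=O_\Prob(1).
\end{equation}
By \eqref{a}, $y(j_0,i_0)\to-\infty$. Follow the deterministic ray $(j,i_0+2(j-j_0))$ until the
first index $j_1$ at which $y>-L$. Along the ray, $j-i$ decreases by one in each step, and by
\eqref{far} it is still positive at $j_1$. Thus $j_1\le2j_0-i_0\le J+1-\sqrt J$. By \eqref{steps},
the value of $y$ at $j_1$ lies in $(-L,-L+B]$.

Let $S$ be the deterministic set that consists of this part of the ray and of the \emph{strip}
\[
\{(j,i)\in\mathbb N^2:\ j_0\le j\le J,\ i_0\le i\le j,\ |y(j,i)|\le L+B\}.
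\]
By \eqref{mono}, $S$ has a bounded number of points for each $j$. By \eqref{far}, both \eqref{steps}
and \eqref{pi} apply at all points of $S$ when $n$ is large. Fix $R\in\mathbb N$, and let $\Omega_R$
be the event that $|V(j,i)-\pi(j,i)|<1/8$ for all $(j,i)\in S$ with $j<J-R$. By \eqref{cheb} and
(E4),
\[
\Prob(\Omega_R^c)\le c'\Big\{2^{-R}+\sum_{j\ge j_0}\mix(2^j)\Big\}=c'2^{-R}+o(1).
\]

Let $n$ be so large that $j_1\le J-R$, and suppose that $\Omega_R$ occurs. Then the recursion moves
along the ray until $j_1$, where it is in the strip. It stays there until time $J-R$, as one sees by
distinguishing three cases.
\begin{itemize}
\item If $-L-B\le y\le-L$, then $V<3/4$, so $y$ increases, by at most $B$.
\item If $L\le y\le L+B$, then $V>3/4$, so $y$ does not increase, and it decreases by at most $B$.
\item If $|y|<L$, then either move changes $y$ by at most $B$.
\end{itemize}
In the last $R$ steps, $j-i$ changes by at most $R$. Hence \eqref{steps} still applies and $I=I_J$.
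We conclude that $|y(J,I)|\le L+(R+1)B$ on $\Omega_R$. Since $R$ is arbitrary, \eqref{tight} follows.

\medskip\noindent\textit{Step 4: Proof of (a).}
For fixed $M$, let $\mathcal I_n=\{i\in\mathbb N:i_0\le i<J,\ |y(J,i)|\le M\}$. This set has bounded
cardinality by \eqref{mono}. By \eqref{far} and \eqref{a}, uniformly in $i\in\mathcal I_n$,
\begin{equation}\label{betahat}
\frac{i}{2(J-i)}=\frac{a(J-i)+O(1)}{J-i}=\beta+o(1).
\end{equation}
With \eqref{tight} this gives $\hat\beta-\beta=o_\Prob(1)$, and therefore
$\log(\kappa_n/\hat k)=O_\Prob(1)$. For large $n$ we have $1\le k_n^*<n$ and
\[
y(\log_2n,\log_2k_n^*)\le0<y(\log_2n,\log_2(k_n^*+1)).
\]
By \eqref{a} these two values differ by $O(1)$, so both are bounded. By \eqref{a} and \eqref{tight},
also $y(\log_2n,I)=O_\Prob(1)$. Now \eqref{mono} gives $I-\log_2k_n^*=O_\Prob(1)$.

\medskip\noindent\textit{Step 5: Proof of (b).}
Let $Y_n(i)$ denote $\sqrt{\kappa_n}(\check\theta_n-\theta)$ with $I$ replaced by a deterministic
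$i\in\mathcal I_n$, and put $k=2^i$. Since $\log(m/2^J)$ is bounded, so is $\sqrt kA(m/k)$. Pass to
a subsequence along which this quantity tends to some $\lambda$ and $(\beta,b,\law(Z))$ converges.
As in Step~2,
\[
\sqrt k\,(T'-\theta,\,T''-\theta)\weak(Z_1+\lambda b,\ Z_2/\sqrt2+q\lambda b).
\]
By \eqref{betahat}, the corresponding value of $\hat q$ tends to $q$. The bias terms cancel, and
\[
Y_n(i)\weak\frac{qZ_1-Z_2/\sqrt2}{\sqrt{q^2+1/2}},
\]
which has the law of $Z$. Thus $\max_{i\in\mathcal I_n}\bl(\law(Y_n(i)),\law(Z))\to0$.

The event $\{I=i\}$ and the variable $Y_n(i)$ depend on parts of the sample that are separated by
$\lfloor n/20\rfloor$ observations. By Lemma~\ref{lem:mix}, the expectation of the distance in (b)
is at most
\[
\sum_{i\in\mathcal I_n}\big\{4\mix(\lfloor n/20\rfloor)+\bl(\law(Y_n(i)),\law(Z))\big\}
+2\Prob(I\notin\mathcal I_n).
\]
Let first $n\to\infty$ and then $M\to\infty$, and use \eqref{tight}.

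\medskip\noindent\textit{Step 6: Proof of (c).}
Take a sequence along which $(\beta,b,\law(Z))$ converges. Since $y(j_0,i_0)\to-\infty$, each of the
variables that define $\hat Q_n$ converges weakly to $(Z_3-Z_4)/\sqrt2$, which has the law of $Z$.
For a Lipschitz function $f$ with $|f|\le1$, the mean of $\int f\,d\hat Q_n$ therefore tends to
$\Exp f(Z)$. Its variance is at most $1/N_{j_0}+4\mix(2^{j_0})\to0$. Countably many such functions
determine weak convergence on $\Db$, and (c) follows.\qed

\subsection{Proof of Theorem \ref{theo:lower}}

We use the copulas $C_\varphi$ of Proposition~\ref{prop:family}. For these, $\chi$ is a known,
strictly increasing affine function of $c=\varphi(0+)$. We may therefore regard the intervals and
estimators as procedures for $c$.

In each part we assume that a procedure with the stated properties exists. We then choose
recursively functions $\varphi_l$ with limits $c_l=\varphi_l(0+)$, sample sizes $n_l\uparrow\infty$,
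and points $s_l\downarrow0$ below $s_0=1/5$. The function $\varphi_l$ is fixed before $n_l$ is
chosen, and $\varphi_{l+1}=\varphi_l$ on $(s_l,s_0]$. Let $\varphi_\infty$ be the pointwise limit
and $c_\infty=\varphi_\infty(0+)$. For intervals it is enough to achieve, for some $\delta_l>0$,
\begin{gather}
\Prob_{\varphi_l}(c_l\in B_{n_l},\ |B_{n_l}|<\delta_l)\ge1-\alpha-1/l,\label{g1}\\
|c_\infty-c_l|\ge\delta_l,\qquad n_l\|\varphi_\infty-\varphi_l\|_2^2\to0 .\label{g2}
\end{gather}
Indeed, the event in \eqref{g1} then excludes $c_\infty\in B_{n_l}$. By \eqref{transfer},
\[
\limsup_l\Prob_{\varphi_\infty}(c_\infty\in B_{n_l})\le\alpha<1-\alpha,
\]
so the intervals are not valid at $C_{\varphi_\infty}$.

\medskip\noindent\textit{Part (a).}
Let $c_l=\delta_l=2^{-l}$ and $a_1=1$. On $(0,s_{l-1}]$ we take
\[
\varphi_l(s)=c_l+a_l/\log(1/s),
\]
so that $C_{\varphi_l}\in\mathcal S_0$. Choose $n_l$ such that \eqref{g1} holds. Next choose
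$s_l<s_{l-1}$ with $n_ls_l\le1/l$ and $a_l/\log(1/s_l)\le c_l$. Finally, choose $a_{l+1}>0$ such that
$\varphi_{l+1}$ is continuous at $s_l$.

The function $\varphi_\infty$ is positive, continuous and increasing, with
$\varphi_\infty(s_l)\le2c_l$. Hence $c_\infty=0$. Except at the points $s_l$, it satisfies
$0\le s\varphi_\infty'(s)/\varphi_\infty(s)\le1/\log(1/s)$. It is therefore slowly varying at $0$,
and $C_{\varphi_\infty}\in\mathcal S_0$. Since $\|\varphi_\infty-\varphi_l\|_2^2\le9s_l$, condition
\eqref{g2} holds, which is a contradiction.

For the statement on tests, draw the second sample from $C_{\varphi_*}$ with
$\varphi_*(s)=1/\log(1/s)$. Each pair $(\varphi_l,\varphi_*)$ is an alternative. Repeat the
construction, choosing $n_l$ such that the test rejects at this pair with probability at least
$1-1/l$. The pair $(\varphi_\infty,\varphi_*)$ has equal tail copulas. By \eqref{transfer}, its
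rejection probability tends to $1$ along $n_l$.

\medskip\noindent\textit{Part (b).}
Let $r_n=n^{-\beta/(2\beta+1)}$. For constants $M_l$ specified below, put
\[
s_l=M_ln_l^{-1/(2\beta+1)},\qquad\delta_l=2^{-l}s_l^\beta=2^{-l}M_l^\beta r_{n_l},\qquad
\varphi_l(s)=2s^\beta+\sum_{h<l}2^{-h}(s_h^\beta-s^\beta)_+ .
\]
We always take $n_l$ so large that $s_l<s_{l-1}/2$. Then $C_{\varphi_l}\in\mathcal H_\beta$.
Moreover,
\[
\frac{\varphi_\infty(s)-c_\infty}{s^\beta}=2-\sum_{h\ge1}2^{-h}\{1\wedge(s_h/s)^\beta\}\to1
\qquad(s\to0),
\]
so $C_{\varphi_\infty}\in\mathcal H_\beta$ as well. We have $c_\infty-c_l\ge\delta_l$ and
$0\le\varphi_\infty-\varphi_l\le2\delta_l\ind\{s\le s_l\}$. Consequently,
\[
n_l\|\varphi_\infty-\varphi_l\|_2^2\le K_l:=4^{1-l}M_l^{2\beta+1},
\]
and this bound does not depend on the sample sizes.

For intervals, take $M_l=1$. The length is $o_\Prob(r_n)$ at $\varphi_l$, so \eqref{g1} holds for
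large $n_l$. Since $K_l\to0$, \eqref{g2} holds too.

For an estimator $\hat c_n$, define $M_l$ by $2^{-l}M_l^\beta=2$, so that $\delta_l=2r_{n_l}$. Choose
$n_l$ so large that
\[
\Prob_{\varphi_l}(|\hat c_{n_l}-c_l|>r_{n_l})\le l^{-2}e^{-c_*K_l}.
\]
By the second inequality in \eqref{transfer}, this event has probability at most $1/l$ under
$\varphi_\infty$. Outside it, $|\hat c_{n_l}-c_\infty|\ge r_{n_l}$. The error at
$C_{\varphi_\infty}$ is therefore not $o_\Prob(r_n)$.

\medskip\noindent\textit{Part (c).}
Put
\[
s_l=n_l^{-1/(2\beta_0+1)},\qquad\delta_l=2^{-l}s_l^{\beta_0},\qquad
\varphi_l(s)=s^\beta+\sum_{h<l}\delta_h\ind\{s\le s_h\}.
\]
Then $C_{\varphi_l}\in\mathcal H_\beta\subset\mathcal O_{\beta_0}$, and \eqref{g1} holds for large
$n_l$. As in part (b), $c_\infty-c_l\ge\delta_l$ and
$n_l\|\varphi_\infty-\varphi_l\|_2^2\le4^{1-l}$. Finally,
\[
|\varphi_\infty(s)-c_\infty|\le s^\beta+\sum_{h:\,s_h<s}\delta_h\le2s^{\beta_0},
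\]
so $C_{\varphi_\infty}\in\mathcal O_{\beta_0}$. This contradicts validity on
$\mathcal O_{\beta_0}$.\qed

\subsection{Proofs of Theorems \ref{theo:band}--\ref{theo:high}}

It again suffices to consider sequences along which the triples in (E1) converge.

By Theorem~\ref{theo:main}(c) and Lemma~\ref{lem:gauss}, $\hat c$ converges in probability to the
$(1-\alpha)$-quantile of $\|Z\|$. Theorem~\ref{theo:band} now follows from parts (a) and (b) of
Theorem~\ref{theo:main}.

For Theorem~\ref{theo:test}, let $Z_1,Z_2$ be independent and distributed according to the two limit
laws. The laws of $\sqrt{1-v}\,Z_1-\sqrt v\,Z_2$, $v\in[0,1]$, form a compact subset of $\mathcal G$.
Let $H_v$ be the distribution function of the norm and $c(v)$ its $(1-\alpha)$-quantile.
Lemma~\ref{lem:gauss}, applied along convergent subsequences of $v$, and Theorem~\ref{theo:main}(c)
give $\sup_v|\hat c(v)-c(v)|=o_\Prob(1)$. Under $H_0$, the statistic in \eqref{test} equals
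\[
\|\sqrt{1-w}\,Y_1-\sqrt w\,Y_2\|,\qquad Y_s=\sqrt{\kappa_s}(\check\theta_s-\theta_{P_s}).
\]
Given $(\hat k_1,\hat k_2)$, the weight $w$ is constant and $Y_1,Y_2$ are independent. By
Theorem~\ref{theo:main}(b) and the same subsequence argument, the conditional distribution function
of the statistic differs from $H_w$ by $o_\Prob(1)$ in the supremum norm. The functions $H_v$ are
equicontinuous, so the rejection probability tends to $\alpha$. In general, the statistic is at least
\[
\{(\kappa_1\wedge\kappa_2)/2\}^{1/2}\|\theta_{P_1}-\theta_{P_2}\|-O_\Prob(1),
\]
and Theorem~\ref{theo:main}(a) gives the assertion on the power.

For Theorem~\ref{theo:high}, note that $Z_P$ is normal with variance bounded away from $0$ and
$\infty$. By Theorem~\ref{theo:main} there are $M$ and $n_0$ such that, for $n'\ge n_0$ and all $P$,
\[
\Prob(\check\theta_{n'}\le\theta_P)\ge\tfrac38,\qquad
\Prob(\check\theta_{n'}\ge\theta_P)\ge\tfrac38,\qquad
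\Prob\big(|\check\theta_{n'}-\theta_P|>M(k^*_{n'})^{-1/2}\big)\le\tfrac18 .
\]
The interval $B_l$ has both required properties if each of the first two events occurs on at least
$N/4$ of the parts and the third on fewer than $N/4$. By Hoeffding's inequality, this fails with
probability at most $3e^{-N/32}\le\alpha/p$. A union bound completes the proof.\qed

\section{Copulas with a prescribed bias}

Let $s_0=1/5$. For measurable $\varphi:(0,s_0]\to[-3,3]$, let $\|\varphi\|_2$ be its norm in
$L^2(0,s_0)$.

\begin{proposition}\label{prop:family}
For each $d\ge2$ there are copulas $C_\varphi$, indexed by these functions, with the following
properties.
\begin{enumerate}
\item[(i)] If $c=\varphi(0+)$ exists, then $C_\varphi$ has a smooth non-trivial tail copula
$\Lambda_0+ch_0$, where $\Lambda_0$ and $h_0$ are fixed and $h_0(1,\dots,1)>0$.
\item[(ii)] If $\varphi-c$ is positive near $0$ and regularly varying at $0$ with index $\beta\ge0$,
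then \eqref{so} holds with $A(t)=\varphi(1/t)-c$. If $\varphi(s)-c=O(s^\beta)$ with $\beta>0$, then
$C_\varphi\in\mathcal O_\beta$.
\item[(iii)] There is a constant $c_*$ such that, with
$\Delta=\exp(c_*n\|\varphi-\tilde\varphi\|_2^2)$, every event $E$ based on $n$ observations and on
independent randomization satisfies
\begin{equation}\label{transfer}
|\Prob_{\tilde\varphi}(E)-\Prob_\varphi(E)|\le(\Delta-1)^{1/2},\qquad
\Prob_{\tilde\varphi}(E)\le\{\Delta\,\Prob_\varphi(E)\}^{1/2}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R,V_1,\dots,V_d$ be independent, with $R$ uniform on $(0,1)$ and each $V_p$ uniform on $(1,4)$.
Put $\mu=\Exp(1/V_1)=(\log4)/3>2s_0$, and let $C_0$ be the copula of
$\mathbf Y=\mu R(V_1,\dots,V_d)$. Since $\Prob(Y_p\le y)=y$ for $y\le\mu$, the measure $C_0$ agrees
with the law of $\mathbf Y$ on $[0,\mu]^d$. As soon as all finite coordinates of $\bx/t$ are at most
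$\mu$,
\[
tC_0(\bx/t\wedge1)=\Lambda_0(\bx):=\Exp\min_p\frac{x_p}{\mu V_p}.
\]
The function $\Lambda_0$ is positive on $(0,\infty)^d$. It is smooth because ties in the minimum
have probability zero. Write $\underline u=\min_pu_p$ and $\bar u=\max_pu_p$. On
$D=\{\bu:0<\bar u\le2\underline u,\ \bar u\le2s_0\}$, the density of $C_0$ satisfies
\begin{equation}\label{dens}
f_0(\bu)=\frac1{3^d\mu}\int_{\bar u/4}^{\underline u}s^{-d}\,ds
\ge\frac{\underline u^{1-d}}{2\cdot3^d\mu}.
\end{equation}

Let $\psi\ge0$ be a non-zero $C^\infty$ function with support in $(1,2)$, let
$\Psi(\bx)=\prod_p\psi(x_p)$, and define
\[
C_\varphi(\bu)=C_0(\bu)+\int_0^{s_0}\varphi(s)\Psi(\bu/s)\,ds .
\]
The added term vanishes if some $u_p$ is $0$ or $1$, so all lower-dimensional marginals are
unchanged. It has the density
\begin{equation}\label{pert}
\int_0^{s_0}\varphi(s)\,s^{-d}\prod_p\psi'(u_p/s)\,ds .
\end{equation}
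This density vanishes outside $D$, and only $s\in(\underline u/2,\underline u)$ contributes to the
integral. Comparing with \eqref{dens}, we can scale $\psi$ so that \eqref{pert} is at most $f_0/2$ in
absolute value for all $\varphi$. Then $C_\varphi$ is a copula, with a density $f_\varphi\ge f_0/2$
on $D$.

For $\bx$ in a bounded set and large $t$,
\[
tC_\varphi(\bx/t)=\Lambda_0(\bx)+\int_0^{\min_px_p}\varphi(v/t)\Psi(\bx/v)\,dv .
\]
Put $h_\beta(\bx)=\int_0^\infty v^\beta\Psi(\bx/v)\,dv$. Dominated convergence gives the tail copula
$\Lambda_0+ch_0$. It is smooth, hence different from $\min_px_p$, and it is at least $\Lambda_0/2$.
This proves (i). Under the first assumption in (ii), Potter's bounds (Proposition~B.1.9 in
\cite{hf}) give
\[
\int_0^K\Big|\frac{\varphi(v/t)-c}{\varphi(1/t)-c}-v^\beta\Big|\,dv\to0\qquad\text{for every }K>0 .
\]
Since $\Psi$ is bounded, \eqref{so} holds with $g=h_\beta$. The second statement in (ii) follows
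directly from the formula for $tC_\varphi(\bx/t)$.

By \eqref{dens}, \eqref{pert} and the Cauchy--Schwarz inequality, there is a constant $c_*$ such
that
\[
\frac{(f_{\tilde\varphi}-f_\varphi)^2}{f_\varphi}(\bu)
\le c_*\int_0^{s_0}(\tilde\varphi-\varphi)^2(s)\,s^{-d}\,\ind\{\bu\in(s,2s)^d\}\,ds,\qquad\bu\in D .
\]
The integral of the right-hand side over $\bu$ is at most $c_*\|\tilde\varphi-\varphi\|_2^2$. Hence
the likelihood ratio of $n$ observations has second moment at most $\Delta$ under $\Prob_\varphi$.
Both bounds in \eqref{transfer} follow from the Cauchy--Schwarz inequality.
\end{proof}

\section{Auxiliary results}

The two lemmas below are standard.

\begin{lemma}\label{lem:mix}
Let $Y$ and $Y'$ be real variables bounded by $1$ in absolute value. If they depend on the
observations before and after a gap of length $m$, respectively, then
$|\operatorname{Cov}(Y,Y')|\le4\mix(m)$. Suppose further that a fixed number of $\Db$-valued
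statistics are computed from blocks whose gaps tend to infinity, and that each converges weakly.
Under \textup{(E4)} they converge jointly, with independent limits.
\end{lemma}

\begin{proof}
The first statement is the covariance inequality of Ibragimov \cite{ibr}. For the second, the joint
laws are tight. Repeated use of the inequality shows that, under any limit point, expectations of
products of bounded continuous functions factorize.
\end{proof}

\begin{lemma}\label{lem:gauss}
If $\law(Z)\in\mathcal G$, then the distribution function of $\|Z\|$ is continuous on $\R$ and
strictly increasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
The support of $Z$ is a non-zero closed linear subspace, and the law of $Z$ is log-concave (see
Bogachev \cite{bog}, Chapters 3 and 4). By the first fact, the distribution function is positive and
strictly increasing on $(0,\infty)$. By the second, it is log-concave, hence continuous, there. Some
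continuous linear functional of $Z$ has positive variance, so there is no atom at $0$.
\end{proof}

\end{document}
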